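\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Qp{\mathbf Q_p}\def\Zp{\mathbf Z_p}\def\Z{\mathbf Z}\def\N{\mathbf N}
\def\R{\mathcal R}\def\W{\mathcal W}\def\E{\mathcal E}\def\cL{\mathcal L}
\def\cA{\mathcal A}\def\bD{\mathbf D}\def\U{\mathfrak U}
\def\Iw{\mathrm{Iw}}\def\res{\operatorname{res}}
\def\mat#1#2#3#4{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{The local functional equation of Iwasawa theory without the de Rham hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
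We compute Colmez's involution on the Iwasawa cohomology of an arbitrary
absolutely irreducible two-dimensional $p$-adic representation of the absolute
Galois group of $\Qp$. The resulting functional equation needs no de Rham
hypothesis, and its constant is a gamma factor attached to the Sen weights.
It gives an explicit formula for Kato's local $\varepsilon$-isomorphism of every
such representation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $p$ be a prime and $V$ a two-dimensional $p$-adic representation of the
absolute Galois group of $\Qp$. The $p$-adic Langlands correspondence
\cite{Co1} provides an isomorphism $w_V$ from the Iwasawa cohomology of $V$ to
that of its Tate dual, and Nakamura \cite{Na3} built Kato's local
$\varepsilon$-isomorphism out of it. For de Rham $V$, the map $w_V$ has been
computed at locally algebraic characters, by Nakamura \cite{Na3} in the critical
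range and by Rodrigues Jacinto \cite{RJ1} outside it. The formula is
interpolated around highly ramified characters in \cite{RJ2}. For trianguline
$V$, the $\varepsilon$-isomorphism is assembled from those of rank one
\cite{Na2}. A general $V$ is neither de Rham up to twist nor trianguline, and we
know of no closed formula for $w_V$ in that case.

We remove the de Rham hypothesis from the functional equation of \cite{RJ1}, at
the characters near the boundary of weight space. These characters determine
$w_V$.

\subsection{A local functional equation}

\subsubsection{Background and notation}
The coefficient field is a finite extension $L$ of $\Qp$, enlarged whenever
necessary. Let $\chi$ be the cyclotomic character,
$\Gamma=\{\sigma_a\}\cong\Zp^\times$ and $\Gamma_n=1+p^n\Zp$. Let $\R$ be the
Robba ring in the variable $T$, and put $X=1+T$ and $t=\log X$.

Let $V$ be absolutely irreducible of dimension two, and $D$ its
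$(\varphi,\Gamma)$-module over $\R$. We view $D$ as a vector bundle on an
annulus, with fibre $D_\xi$ at $X=\xi$. Let $k_1,k_2$ be the Sen weights of $V$,
that of $\chi$ being $1$. Put $\omega=\chi^{-1}\det V$. The Tate dual of $D$ is
$\check D=D\otimes e^\vee$, where $e^\vee$ is a basis of $\omega^{-1}$. For
$\mu\in H^1_\Iw(\Qp,V)$ we write $\check\mu=w_V(\mu)$.

The theorem of \cite{RJ1} concerns $V$ de Rham and not trianguline, with weights
$0$ and $k\ge0$. For $\eta$ of finite order and $j\ge1$, it expresses
$\exp^*(\int\eta\chi^{-j}\check\mu)$ as a multiple of
$\exp^{-1}(\int\eta^{-1}\chi^j\mu)$. The constant is made of factorials, Gauss
sums and the factor $\varepsilon(\pi\otimes\eta^{-1}|\cdot|^j)$ of the smooth
representation $\pi$ attached to $V$. For general $V$ there is no $\pi$ and
$\exp$ is not invertible, so both need substitutes.

Let $\W$ be the space of characters $\kappa$ of $\Zp^\times$, and $x\in\W$ the
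inclusion. The \emph{weight} of $\kappa$ is $s=\kappa'(1)$. A \emph{stationary
point} of $\kappa$ is a point $\xi$ of the disc $|X-1|<1$ with
$\kappa(\exp b)=\xi^b$ for all $b\in p^2\Zp$; thus $\log\xi=s$. For $|s|$ large,
let $G(s,k)$ be the analytic function of $k$ such that
\[
G(s,k)=\prod_{i=0}^{k-1}\Bigl(1-\frac is\Bigr)\qquad(k\in\N).
\]
It is Stirling's series for $\Gamma(s+1)/\bigl(s^k\,\Gamma(s+1-k)\bigr)$, which
converges $p$-adically as in \cite{Di}.

\subsubsection{The main theorem}
The substitute for the Bloch--Kato maps is a regulator $\E$, given by the
explicit series \eqref{eq:E}. It exists in every rank.

\begin{theorem}[Cor.~\ref{cor:iso} and Th.~\ref{th:FE}]\label{th:A}
There is a constant $C$ such that, for every character $\kappa$ of weight
$|s|\ge C$, the regulator is an isomorphism
\[
\E(\,\cdot\,,\kappa)\colon H^1(\Qp,V(\kappa^{-1}))\xrightarrow{\sim}D_\xi ,
\]
analytic in $\kappa$. For every $\mu\in H^1_\Iw(\Qp,V)$,
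\[
\E(\check\mu,\kappa^{-1})=\frac1{G(s,k_1)\,G(s,k_2)}\;
\sigma_{-1}\E(\mu,\kappa)\otimes e^\vee .
\]
\end{theorem}

\subsubsection{The equation in terms of dual exponentials}
Near the boundary of $\W$, Theorem~\ref{th:A} omits only discs around the
characters of finite order. On those discs the equation can be written with
$\exp^*$, as in \cite{RJ1}.

At a root of unity $\zeta$ of large order, the connection on $D[1/t]$ has a
formal model with constant matrix, which we denote by $(\bD_\zeta,\Theta)$
(\S\ref{ss:sen}). There are two cases.
\begin{itemize}
\item If $k_1-k_2\notin\Z$, then $\Theta$ is the Sen operator. We put $R(s)=1$.
\item If $k_2-k_1=k\in\N$, then $\Theta=k_1+\nu$ with $\nu^2=0$, and $\nu=0$
exactly when a twist of $V$ is de Rham. We put
$R(s)=1+\nu\sum_{i=0}^{k-1}(s-k_1-i)^{-1}$.
\end{itemize}
Say that $\alpha$ is \emph{of type zero} if $\alpha\notin\Z$ and
$\liminf_{l\to+\infty}|\alpha+l|^{1/l}=0$. Such numbers are Liouville numbers;
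they are transcendental and form a null set in $\Zp$. In \eqref{eq:U} we define
affinoids $\U_\zeta\subset\W$. Together with the region $|s|\ge C$, they cover
the complement of an affinoid of $\W$.

\begin{theorem}[Th.~\ref{th:interp} and Th.~\ref{th:FE2}]\label{th:B}
Assume that neither $k_1-k_2$ nor $k_2-k_1$ is of type zero. For $\zeta$ of large
order and $\mu\in H^1_\Iw(\Qp,V)$, there is an analytic function
$\cL(\mu,\cdot)\colon\U_\zeta\to\bD_\zeta$, and likewise for the Tate dual, with
the following properties.
\begin{enumerate}
\item If $s=\theta+j$, with $\theta$ an eigenvalue of $\Theta$ and $j\in\N$, the
image of $\cL(\mu,\kappa)$ in $\bD_\zeta/(\Theta-\theta)$ is
$j!\,g^{-1}\exp^*_\kappa(\mu)$, where $g$ is a Gauss sum.
\item $\cL(\check\mu,\kappa^{-1})=\sigma_{-1}R(s)\,\cL(\mu,\kappa)\otimes e^\vee$.
\end{enumerate}
\end{theorem}

For example, let $k_1-k_2\notin\Z$. Then a single analytic function interpolates
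the dual exponentials of $\mu$ at the weights $k_2,k_2+1,\dots$ and those of
$\check\mu$ at the weights $k_1-1,k_1-2,\dots$. If $V$ is Hodge--Tate but not de
Rham, the factor $R(s)$ is a new term.

\begin{remark}
One would like Theorem~\ref{th:B} for every $V$ and every conductor. That
statement is false. The interpolation can fail for weights of type zero
(Proposition~\ref{prop:sharp}), and the equation fails for small conductors
(Remark~\ref{rem:dR}). In particular, we recover the theorem of \cite{RJ1} only
for all but finitely many $\eta$. We do not determine the optimal bound on the
conductor.
\end{remark}

\subsubsection{The method}
We restrict a section of $D$ to a small coset of $\Gamma_n$, as in
\cite[\S V.1]{Co1} and \cite[\S3.1]{KPX}. Its Mellin transform at $\kappa$ then
depends only on its Taylor series at the stationary point, as Gauss sums do in
the proof of the stability of $\varepsilon$-factors \cite{De}. By Dospinescu's
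formula \cite{Do}, the involution acts on Taylor series through a scalar
differential operator. This reduces Theorem~\ref{th:A} to an identity in one
variable. Theorem~\ref{th:B} follows by analytic continuation. Its function $\cL$
generalises the one constructed in \cite{RJ2} for de Rham modules. The
compatibility with the classical Langlands correspondence is not used.

\subsection{The functional equation and Kato's local
$\varepsilon$-isomorphism}

Nakamura's $\varepsilon$-isomorphism is obtained from the alternating form
$(\check\mu_1,\mu_2)_\Iw$, where $(\ ,\ )_\Iw$ is the Iwasawa pairing. Let $e$ be
the basis of $\det D$ with $e^\vee=e^{-1}dt$.

\begin{theorem}[Th.~\ref{th:eps} and Th.~\ref{th:det}]\label{th:C}
For $|s|\ge C$,
\[
(\check\mu_1,\mu_2)_\Iw(\kappa)=\omega(-1)\,
\frac{\E(\mu_1,\kappa)\wedge\E(\mu_2,\kappa)}{G(s,k_1)\,G(s,k_2)\;e}.
\]
If $D$ is any $(\varphi,\Gamma)$-module of rank $d$ with no subobject or quotient
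of rank one, then $\det\E/\prod_{i=1}^dG(s,k_i)$ extends to a trivialisation of
$\det H^1_\Iw(D)$ over all of $\W$.
\end{theorem}

By Cauchy's formula, the first assertion gives the $\varepsilon$-isomorphism at
every character. The second is modelled on Perrin-Riou's statement $\delta(V)$
\cite{PR}; for de Rham modules, see \cite{Na1} and \cite{IN}.

\section{Notation and preliminaries}

\subsection{$(\varphi,\Gamma)$-modules}\label{ss:mod}
Let $D$ be a $(\varphi,\Gamma)$-module of rank $d$ over $\R$, not necessarily
\'etale. Let $D^r$ be its model over $0<v_p(X-1)\le r$. For small $r$, it is
stable under $\Gamma$, $\psi$ and $\varphi\psi$, and it contains $D^{\psi=\beta}$
for every $\beta\in L^\times$. There are isomorphisms of fibres
$\varphi\colon D_{\xi^p}\to D_\xi$ and $\sigma_a\colon D_{\xi^a}\to D_\xi$.
For $n\ge1$, every $z\in(D^r)^{\psi=0}$ decomposes as
\begin{equation}\label{eq:dec}
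z=\sum_{a\in\Gamma/\Gamma_n}\sigma_a(Xz_a),\qquad
z_a=\varphi^n\psi^n(X^{-1}\sigma_a^{-1}z)\in\varphi^nD^r .
\end{equation}

The Lie algebra of $\Gamma$ acts by an operator $\nabla$, which commutes with
$\varphi$ and satisfies $\nabla t=t(\nabla+1)$. On the fibre at a root of unity,
$\nabla$ is the Sen operator. We write $P=\prod_i(\,\cdot-k_i)$ for its
characteristic polynomial.

Fix a small $r$ that is not of the form $v_p(\zeta-1)$ with
$\zeta\in\mu_{p^\infty}$. Let $Y$ be the annulus $r/p\le v_p(X-1)\le r$, and
$D^Y$ the Banach space of sections over $Y$, normed by a basis. Choose a power
$M\ge1$ of $p$ that bounds $|t|$ on $Y$ and the $|k_i|$. We also require $M$ to
bound the norm of $\nabla$ on $\R$, $D$ and $\check D$, over $Y$ and over each
circle in $Y$. Put $\rho=(p^3M)^{-1}$. Then
$\|\binom\nabla i\|\le(pM)^i$. For $a$ close to $1$ we have
$\sigma_a=\sum_i\binom\nabla i(a-1)^i$ on $D^Y$.

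\subsection{Iwasawa cohomology}
The Tate dual comes with a pairing
$\langle\ ,\ \rangle\colon\check D\times D\to\R\,dt$, where $\varphi(dt)=dt$ and
$\sigma_a(dt)=a\,dt$. Put $\{z',z\}=\res\langle\sigma_{-1}z',z\rangle$. We view
$\sigma_a$ as the function $\kappa\mapsto\kappa(a)$ on $\W$. A \emph{circle} $S$
of $\W$ means a set $|\kappa(\exp p^2)-1|=\mathrm{const}$ near the boundary, and
$\res_S$ is the sum of the residues over its components.

\begin{proposition}[{\cite[Th.~3.1.1, \S\S4.2--4.4]{KPX}}]\label{prop:KPX}\leavevmode
\begin{enumerate}
\item For all small $r'$, the space $(D^{r'})^{\psi=0}$ is a finite projective
module over the analytic functions on a neighbourhood of the boundary of $\W$.
It is generated by $(1-\varphi)D^{\psi=1}$.
\item We have $H^1_\Iw(D)=D^{\psi=1}$. For $\kappa$ outside a finite set, its
fibre at $\kappa$ is $H^1(D(\kappa^{-1}))$ and has dimension $d$. This set is
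empty if $D$ has no subobject or quotient of rank one.
\item For $z\in D^{\psi=0}$ and $z'\in\check D^{\psi=0}$, there is a unique
function $(z',z)_\Iw$ near the boundary of $\W$ such that, for all such functions
$\lambda$,
\[
\{z',\lambda z\}=\tfrac p{p-1}\res_S\bigl(\lambda\cdot(z',z)_\Iw\,ds\bigr).
\]
If $z$ and $z'$ lie in the images of $1-\varphi$ on the Iwasawa cohomology, this
function extends to $\W$. Its value at $\kappa$ is then, up to a nonzero
normalising constant, the Tate pairing of the specialisations, which is perfect.
\end{enumerate}
\end{proposition}

Here and below, subobjects and quotients are taken over all finite extensions of
$L$. When a map defined on $D^{\psi=0}$ is applied to a class $\mu\in D^{\psi=1}$,
we mean its value on $(1-\varphi)\mu$.

\subsection{Sen weights and the dual exponential}\label{ss:sen}
Let $\zeta$ be a root of unity of large order $p^m$, and $\hat D_\zeta$ the
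completed stalk of $D$, a free $L[[t]]$-module. In each class modulo $\Z$ that
contains a Sen weight, take the smallest Sen weight. Let $\bD_\zeta$ be the sum
of the generalised eigenspaces of $\nabla$ on $\hat D_\zeta[1/t]$ for these
eigenvalues, and $\Theta=\nabla|_{\bD_\zeta}$. The formal theory of regular
singular points gives
\[
\hat D_\zeta[1/t]=L((t))\otimes\bD_\zeta,\qquad
\hat D_\zeta\subset L[[t]]\otimes\bD_\zeta .
\]
We write the expansion of a section $y$ at $\zeta$ as $\sum_lt^l[y]_l$, with
$[y]_l\in\bD_\zeta$. The spaces $\bD_\zeta$ are permuted by $\varphi$ and
$\Gamma$. The roots of unity in $Y$ all have the same order $p^{m_0}$. Shrinking
$r$, we may assume that $\Gamma_{m_0}$ acts on their spaces $\bD_\zeta$ by the
convergent series $a^\Theta$.

Call $D$ \emph{Fuchsian} if the elements of $\bD_\zeta$ converge on a punctured
disc around $\zeta$. This does not depend on $\zeta$.

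\begin{lemma}[Clark \cite{Cl}]\label{lem:clark}
If no difference $k_i-k_j$ is of type zero, then $D$ is Fuchsian.
\end{lemma}

\begin{proof}
Let $\sum B_it^i$ be the matrix of $\nabla$ in a basis of $D$, and let
$\sum Q_lt^l$ express a basis of $\bD_\zeta$ in that basis. Then
$(l+\Lambda)Q_l=-\sum_{i\ge1}B_iQ_{l-i}$, where $\Lambda(Q)=B_0Q-Q\Theta$. The
eigenvalues $\alpha$ of $\Lambda$ are differences of Sen weights. So there are
constants $c$ and $l_1$ with
\[
\|Q_l\|\le c^{\,l}\prod_\alpha\ \prod_{l_1<i\le l}\max(1,|\alpha+i|^{-1}).
\]
If $i_0$ minimises $|\alpha+i|$ in this range, then $|\alpha+i|\ge|i-i_0|$ for
every other $i$. Hence the inner product is at most
$|l!|^{-1}\max(1,|\alpha+i_0|^{-1})$. By hypothesis this grows at most
exponentially in $l$.
\end{proof}

Let $\kappa$ have weight $s=\theta+j$, with $\theta$ an eigenvalue of $\Theta$ and
$j\in\N$. On $\Gamma_{m_0}$ write $\kappa=\eta x^s$, with $\eta$ of finite order,
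and assume that $\eta$ has conductor $p^m$. Let $\pi_\theta$ be the projection
onto $\bD_\zeta/(\Theta-\theta)$. For a section $z$ of $D$, put
\begin{equation}\label{eq:exp}
\exp^*_\kappa(z)=\sum_{a\in\Gamma/\Gamma_m}\kappa(a)\,\pi_\theta[\sigma_a^{-1}z]_j .
\end{equation}
This is well defined, and $\exp^*_\kappa(\sigma_az)=\kappa(a)\exp^*_\kappa(z)$.
On $D^{\psi=1}$ it is the usual formula for the dual exponential
\[
H^1(D(\kappa^{-1}))\to H^1\bigl(\Gamma,\mathbf D_{\rm dif}(D(\kappa^{-1}))\bigr)
\cong\bD_\zeta/(\Theta-\theta)
\]
(see \cite[\S2.4]{Na1}), up to a normalising factor $p^{m(j+1)}$. If $m>m_0$,
then $\exp^*_\kappa(\varphi z)=0$: translating $a$ by $a_1\in\Gamma_{m-1}$
multiplies each term by $\eta(a_1)$. So $z$ and $(1-\varphi)z$ have the same
image.

\subsection{Colmez's involution}\label{ss:colmez}
Let $D$ come from an absolutely irreducible $V$ of dimension two. We use the
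following results of \cite{Co1,CD,CDP} and \cite{Do}.
\begin{itemize}
\item $D$ is the space of sections over $\Zp$ of a
$\mathrm{GL}_2(\Qp)$-equivariant sheaf on $\mathbf P^1(\Qp)$ with central
character $\omega$. The matrix $\mat{p^na}b01$ acts on $D$ by
$X^b\varphi^n\sigma_a$.
\item The matrix $w=\mat0110$ acts on $D^{\psi=0}$. Put
$\check z=wz\otimes e^\vee$. The map $z\mapsto\check z$ turns $\sigma_a$ into
$\sigma_a^{-1}$, and $w_V$ is characterised by
$(1-\varphi)\check\mu=((1-\varphi)\mu)^{\vee}$.
\item For small $r$, a small open subgroup of $\mat10{\Zp}1$ preserves $D^r$, and
its action extends to a continuous action of its distribution algebra. Its Lie
algebra acts by $u^-=-t^{-1}P(\nabla)$ (Dospinescu's formula).
\end{itemize}

\begin{lemma}\label{lem:w}
For all large $n$ and all $y\in D^r$, we have
$w(X\varphi^ny)=X\sigma_{-1}\varphi^ny'$, where $y'\in D^r$ restricts to
$\exp(p^nu^-)y$ on $Y$.
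\end{lemma}

\begin{proof}
Since $w\mat{p^n}101=\mat{p^n}101\mat{-1}001\mat10{p^n}1$, we may take
$y'=\mat10{p^n}1y$. The action of distributions on $D^r$, followed by restriction
to $Y$, is a continuous bilinear map to a Banach space. It is therefore bounded
in terms of a single seminorm on the distribution algebra. So the maps
$c\mapsto\mat10c1y\in D^Y$ are analytic on a disc independent of $y$. Their
Taylor series is $\exp(cu^-)y$.
\end{proof}

\section{The $p$-adic Langlands correspondence and the functional equation}

Except in \S\ref{ss:FE}, \S\ref{ss:FE2} and \S\ref{ss:sharp}, the module $D$ has
arbitrary rank.

\subsection{A formal gamma integral}
Let $A$ be the Banach algebra of power series in $h$ that converge for
$|h|\le\rho$. Let $\nabla$ act on $A$ by $(1+h)\,d/dh$. Assume
$|s|\ge p^2\rho^{-2}$.

\begin{lemma}\label{lem:I}\leavevmode
\begin{enumerate}
\item There is a unique continuous linear form $I_s$ on $A$ that kills
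$(sh+\nabla)A$ and satisfies $I_s(1)=1$. Every continuous form that kills
$(sh+\nabla)A$ is a multiple of $I_s$. For $i\ge1$, the moment $c_i(s)=I_s(h^i)$
is a $\Z$-linear combination of the $s^{-l}$ with $i/2\le l\le i-1$.
\item If $|b|\le\rho$ and $|bs|\le M$, then
$I_s(e^{bsh})=\exp\bigl(s(\log(1+b)-b)\bigr)$.
\item For $|k|\le M$, put $G(s,k)=I_s((1+h)^k)=\sum_ic_i(s)\binom ki$. Then
$|G(s,k)-1|<1$, and
\begin{gather}
G(s,k+1)=(1-k/s)\,G(s,k)=(1-1/s)^k\,G(s-1,k),\label{eq:G1}\\
G(-s,1-k)=G(s,k)^{-1}.\label{eq:G2}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A continuous form kills $(sh+\nabla)A$ if and only if its moments satisfy
$sc_{i+1}+i(c_i+c_{i-1})=0$ for all $i\ge0$. This determines them from $c_0$, and
induction gives their shape. In particular $|c_i|\le|s|^{-i/2}\le(\rho/p)^i$, so
they define a continuous form.

(2) Let $F(b)$ be the left side. Applying $I_s$ to $(sh+\nabla)e^{bsh}$ gives
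$(1+b)F'+bsF=0$, and $F(0)=1$.

(3) The inequality follows from the bound on the $c_i$. Applying $I_s$ to
$(sh+\nabla)(1+h)^k$ gives the first equality of \eqref{eq:G1}, which computes
$G(s,k)$ for all $k\in\Z$. The other two identities hold for $k\in\N$, and both
sides are analytic in $k$.
\end{proof}

These identities remain valid when $k$ is an operator of norm at most $M$.

\subsection{The regulator}
Let $C\ge p^2\rho^{-2}$ be large, and let $\W_C\subset\W$ be the region
$|s|\ge C$. Inside a closed disc of $\W$, this region is the complement of
finitely many open discs. So it meets each component of $\W$ in a connected set.

Let $\kappa\in\W_C$, with stationary point $\xi$. Since $\log$ is bounded on
closed discs, $\xi$ is close to the boundary, and there is an $n$ with
$\xi^{p^n}\in Y$. We have $|s|\le p^nM$. So by increasing $C$ we can make $n$ as
large as we like.

For $y\in\varphi^nD^Y$, put
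\[
\hat y=\bigl((1+h)^\nabla y\bigr)(\xi)
=\sum_ih^i\Bigl(\binom\nabla iy\Bigr)(\xi).
\]
Since $\nabla$ commutes with $\varphi$, the bound of \S\ref{ss:mod} shows that
$y\mapsto\hat y$ is a continuous map to $D_\xi\otimes A$. It is the Taylor series
of $y$ at $\xi$ in a horizontal basis, in the coordinate $t=s(1+h)$. It commutes
with $\nabla$ and with products by functions. For $a\in\Gamma_n$ and
$b\in p^n\Zp$,
\begin{equation}\label{eq:taylor}
\widehat{\sigma_ay}(h)=\hat y\bigl(a(1+h)-1\bigr),\qquad
\widehat{X^b}=\xi^be^{bsh}.
\end{equation}
Put $I(y)=I_s(\hat y)=(G(s,\nabla)y)(\xi)$. For $z\in(D^r)^{\psi=0}$, decomposed
as in \eqref{eq:dec}, we define
\begin{equation}\label{eq:E}
\E(z,\kappa)=\sum_{a\in\Gamma/\Gamma_n}\kappa(a)\,
\bigl(G(s,\nabla)z_a\bigr)(\xi)\ \in D_\xi .
\end{equation}
The same formula makes sense for sections over the circle through $\xi$. The
fibres at the different stationary points of $\kappa$ are identified by
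$\varphi^2$, and the formula respects these identifications.

\begin{proposition}\label{prop:E}
The sum \eqref{eq:E} depends neither on the representatives $a$ nor on $n$. It is
analytic on $\W_C$, and $\E(\sigma_az,\kappa)=\kappa(a)\E(z,\kappa)$.
\end{proposition}

\begin{proof}
Let $a=1+b\in\Gamma_n$, so that $\sigma_a(Xy)=X\cdot X^b\sigma_ay$. By
\eqref{eq:taylor}, the map $y\mapsto X^b\sigma_ay$ acts on Taylor series as
$\xi^b$ times the operator $f\mapsto e^{bsh}f(a(1+h)-1)$. This operator commutes
with $sh+\nabla$. So Lemma~\ref{lem:I}(1) and (2) give
\[
I(X^b\sigma_ay)=\xi^b\exp\bigl(s(\log a-b)\bigr)I(y)=\xi^{\log a}I(y)
=\kappa(a)I(y).
\]
Hence the sum does not depend on the representatives. Thus $\E(\cdot,\kappa)$ is
the unique $\kappa$-equivariant map with $\E(Xy,\kappa)=I(y)$ for $y$ in the
image of $\varphi^n$. That image contains the image of $\varphi^{n+1}$, and
$I(y)$ does not involve $n$. This gives the independence of $n$. The series
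converges uniformly in $\kappa$ for each $n$, so $\E$ is analytic.
\end{proof}

For example, let $D=\R e$ have rank one and weight $k$. Then
$\E(Xe,\kappa)=G(s,k)e$.

\subsection{A reciprocity law}
In the next statement we identify $\R\,dt$ with $\R$.

\begin{theorem}\label{th:rec}
For $\mu\in H^1_\Iw(D)$, $\mu'\in H^1_\Iw(\check D)$ and $\kappa\in\W_C$,
\[
(\mu',\mu)_\Iw(\kappa)=
\bigl\langle\sigma_{-1}\E(\mu',\kappa^{-1}),\,\E(\mu,\kappa)\bigr\rangle .
\]
\end{theorem}

\begin{proof}
Let $S_0$ be a boundary circle of $Y$, and $S$ the circle of $\W$ on which
$\xi^{p^n}\in S_0$. The function $t$ has no zero on $S_0$, so $S\subset\W_C$ for
$n$ large. Denote the right side by $F(z',z)$, for arbitrary $z'$ and $z$ killed
by $\psi$. It suffices to show that
\begin{equation}\label{eq:res}
\{z',z\}=\tfrac p{p-1}\res_S\bigl(F(z',z)\,ds\bigr).
\end{equation}
Indeed $F(z',\lambda z)=\lambda F(z',z)$ for $\lambda$ in the dense subring
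$L[\Gamma][(\sigma_{\exp p^2}-1)^{-1}]$ of the functions on $S$. So \eqref{eq:res}
gives the theorem on $S$, and then on $\W_C$ by analytic continuation.

By \eqref{eq:dec} and equivariance, we may take $z'=X\varphi^ny'$ and
$z=\sigma_a(X\varphi^ny)$. If $a\notin\Gamma_n$, the left side of \eqref{eq:res}
vanishes. So does the right side, because $\kappa(a)$ has trace zero along
$S\to S_0$. Let $a=1$. Put $\tau=t/p^n$ and $\tilde y=\sigma_{-1}y'$. On sections
over $S_0$, consider the operators
\[
\cA=\sum_ic_i(\tau)\binom\nabla i,\qquad
\cA'=\sum_ic_i(-\tau)\binom\nabla i .
\]
The covering $S\to S_0$ has degree $(p-1)p^{n-1}$ and pulls $dt$ back to $p^nds$.
So \eqref{eq:res} becomes
\[
\res\langle\tilde y,y\rangle=\res\langle\cA'\tilde y,\cA y\rangle .
\]
For the residue pairing, $\tau^*=\tau$ and $\nabla^*=-\nabla$. Since
$\|\cA-1\|<1$, the operator $\cA$ is invertible, and it remains to prove that
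$\cA\cA'^*=1$.

This is an identity between formal series $\sum_l\tau^{-l}Q_l(\nabla)$, where the
$Q_l$ are polynomials and $\nabla\tau=\tau(\nabla+1)$. The bounds on the $c_i$
justify the rearrangements. The first equality of \eqref{eq:G1} gives
\[
\cA(\tau+\nabla)=\tau\cA,\qquad \cA'(\tau-\nabla)=\tau\cA'.
\]
The adjoint of the second relation is $(\tau+\nabla)\cA'^*=\cA'^*\tau$. Hence
$\cA\cA'^*$ commutes with $\tau$, so its coefficients $Q_l$ are constants.

To compute them, let the series act on $\Qp((\tau^{-1}))$, with
$\nabla=\tau\,d/d\tau$. For $i\ge1$, the element $c_i(-\tau)\tau$ is a
combination of the $\tau^{-l}$ with $0\le l\le i-2$. These are killed by
$\binom{-\nabla}i$. So $\cA'^*$ fixes the element $\tau$. So does $\cA$, because
$c_1=0$. Hence $\cA\cA'^*=1$.
\end{proof}

\begin{corollary}\label{cor:iso}
For $C$ large, $\E(\cdot,\kappa)$ induces an isomorphism
$H^1(D(\kappa^{-1}))\cong D_\xi$ for every $\kappa\in\W_C$.
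\end{corollary}

\begin{proof}
Choose $C$ so that $\W_C$ avoids the finite sets of
Proposition~\ref{prop:KPX}(2) for $D$ and $\check D$. Both spaces then have
dimension $d$. The map is injective, by Theorem~\ref{th:rec} and the perfectness
of the Tate pairing.
\end{proof}

\subsection{The functional equation: characters of large weight}\label{ss:FE}

\begin{theorem}\label{th:FE}
Let $D$ be as in \S\ref{ss:colmez}. For $C$ large, $\kappa\in\W_C$ and
$z\in(D^r)^{\psi=0}$,
\[
\E(\check z,\kappa^{-1})=G(s,k_1)^{-1}G(s,k_2)^{-1}\,
\sigma_{-1}\E(z,\kappa)\otimes e^\vee .
\]
\end{theorem}

\begin{proof}
Both sides are $\kappa$-equivariant in $z$, so we may take $z=Xy$ with
$y\in\varphi^nD^r$. Let $k_\omega=k_1+k_2-1$ be the weight of $\omega$. On $A$,
put $t=s(1+h)$ and $U=-t^{-1}P(\nabla)$. Then
$\|U\|\le\rho^{-2}|s|^{-1}\le p^{-2}$, so $e^U$ converges.

We have $\varphi^n\circ p^nu^-=u^-\circ\varphi^n$ and
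$\widehat{u^-y}=U\hat y$. By Lemma~\ref{lem:w}, the section $X^{-1}\check z$ lies
in the image of $\varphi^n$, and its Taylor series at $\xi^{-1}$ is
\[
\sigma_{-1}\bigl((1+h)^{-k_\omega}e^U\hat y\bigr)\otimes e^\vee .
\]
So it is enough to prove that, for all $f\in A$,
\begin{equation}\label{eq:scalar}
I_{-s}\bigl((1+h)^{-k_\omega}e^Uf\bigr)=G(s,k_1)^{-1}G(s,k_2)^{-1}I_s(f).
\end{equation}

We have $[U,\nabla]=U$ and
$[U,t]=P(\nabla)-P(\nabla+1)=k_\omega-2\nabla$. Hence
\[
e^U(t+\nabla)e^{-U}=(t+\nabla)+(k_\omega-2\nabla+U)-U=t-\nabla+k_\omega .
\]
Subtracting $s$ and multiplying by $(1+h)^{-k_\omega}$ gives
\[
(1+h)^{-k_\omega}e^U\circ(sh+\nabla)
=-(-sh+\nabla)\circ(1+h)^{-k_\omega}e^U .
\]
So the left side of \eqref{eq:scalar} kills $(sh+\nabla)A$. By
Lemma~\ref{lem:I}(1), it is a multiple of $I_s(f)$.

To find the multiple, take $f=(1+h)^{k_1}$. Then $I_s(f)=G(s,k_1)$ and $Uf=0$. So
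the left side of \eqref{eq:scalar} is $G(-s,1-k_2)$, which equals
$G(s,k_2)^{-1}$ by \eqref{eq:G2}.
\end{proof}

\subsection{Interpolation of dual exponentials}
Let $\zeta$ have order $p^m$, with $n=m-m_0$ large, and put
$\zeta_0=\zeta^{p^n}\in Y$. For a small constant $\rho_1$, independent of $n$,
define
\begin{equation}\label{eq:U}
\U_\zeta=\bigl\{\kappa:\ \kappa(\exp p^n)=\zeta_0\exp(p^ns),\quad
|s|\le\rho_1p^n\bigr\}.
\end{equation}
This affinoid is finite \'etale over the disc $|s|\le\rho_1p^n$. So each of its
components meets $\W_C$ in a nonempty open set. Conversely, let $\kappa$ be near
the boundary with $|s|<C$, and choose $n$ with $\xi^{p^n}\in Y$. Then
$|t(\xi^{p^n})|<Cp^{-n}$ is small, so $\kappa$ lies in some $\U_\zeta$.

Suppose that $D$ is Fuchsian. There is then a constant $M_1$ such that the
expansion at $\zeta$ of any $y=\varphi^ny_0$, with $y_0\in D^Y$, satisfies
$\|[y]_l\|\le M_1(M_1p^{-n})^l\|y_0\|$. Here the norm on $\bD_\zeta$ is
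transported from $\bD_{\zeta_0}$. Take $\rho_1$ smaller than $M_1^{-1}$ and than
the radius of convergence of $\bD_{\zeta_0}$. For $\kappa\in\U_\zeta$, put
\begin{gather*}
J_s(y)=\sum_{l\ge0}(s-\Theta)(s-\Theta-1)\cdots(s-\Theta-l+1)\,[y]_l,\\
\cL(z,\kappa)=\sum_{a\in\Gamma/\Gamma_n}\kappa(a)J_s(z_a)\ \in\bD_\zeta .
\end{gather*}
These series are analytic on $\U_\zeta$.

\begin{theorem}\label{th:interp}
Let $D$ be Fuchsian and $z\in(D^r)^{\psi=0}$.
\begin{enumerate}
\item For $\kappa\in\U_\zeta\cap\W_C$, identify $\bD_\zeta$ with $D_\xi$ by
evaluating $\bD_{\zeta_0}$ at $\xi^{p^n}$ and applying $\varphi^n$. Then
$\E(z,\kappa)=G(s,\Theta)\cL(z,\kappa)$. On all of $\U_\zeta$, the function $\cL$
is independent of the representatives $a$ and is $\kappa$-equivariant.
\item Let $\kappa\in\U_\zeta$ have weight $\theta+j$, and let $\eta$ be as in
\S\ref{ss:sen}. Then
\[
\pi_\theta\cL(z,\kappa)=\frac{j!}g\exp^*_\kappa(z),\qquad
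g=\sum_{a\in\Gamma_{m_0}/\Gamma_m}\eta(a)\zeta^{1/a}\ne0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The operator $\nabla$ acts on $t^l\bD_\zeta$ as $\Theta+l$, and $t(\xi)=s$.
So
\[
I(y)=\sum_ls^lG(s,\Theta+l)[y]_l=G(s,\Theta)J_s(y)
\]
by \eqref{eq:G1}. The last assertion follows from Proposition~\ref{prop:E} by
analytic continuation.

(2) By equivariance, take $z=Xy$ with $y\in\varphi^nD^r$. In \eqref{eq:exp},
write $a=a_0a_1$, with $a_1\in\Gamma_{m_0}/\Gamma_m$ and $a_0$ in a set of
representatives of $\Gamma/\Gamma_{m_0}$ that contains $1$. Put
$y_l=\pi_\theta[\sigma_{a_0}^{-1}y]_l$. Since $y$ is in the image of $\varphi^n$,
the operator $\sigma_{a_1}^{-1}$ multiplies $y_l$ by $a_1^{-l-\theta}$. At
$\zeta$ we also have $X^{1/a}=\zeta^{1/a}e^{t/a}$. So the term of index $a$ is
\[
\kappa(a_0)\,\eta(a_1)\,\zeta^{1/a}\sum_{l\le j}\frac{a_0^{\,l-j}}{(j-l)!}\,y_l .
\]
As $n>m_0$, we have $\eta(1+p^nb)=\zeta_0^b$. Hence replacing $a_1$ by
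$a_1(1+p^nb)$ multiplies this term by $\zeta_0^{b(1-1/a_0)}$. The sum over $a_1$
therefore vanishes unless $a_0=1$.

The same cancellation shows that $g$ is the Gauss sum of any extension of
$\eta^{-1}$ to $\Gamma$. So $g\neq0$. We obtain
\begin{equation}\label{eq:mahler}
\frac{j!}g\exp^*_\kappa(Xy)=\sum_{l\le j}\binom jl\,l!\,\pi_\theta[y]_l ,
\end{equation}
and the right side is $\pi_\theta J_s(y)$.
\end{proof}

The proof of \eqref{eq:mahler} is formal, so that formula holds even if $D$ is
not Fuchsian.

\subsection{The functional equation: highly ramified characters}\label{ss:FE2}

\begin{theorem}\label{th:FE2}
Let $D$ be as in \S\ref{ss:colmez} and Fuchsian. For $\zeta$ of large order and
$z\in(D^r)^{\psi=0}$, we have the identity of meromorphic functions on $\U_\zeta$
\[
\cL(\check z,\kappa^{-1})=\sigma_{-1}R(s)\,\cL(z,\kappa)\otimes e^\vee .
\]
\end{theorem}

\begin{proof}
It is enough to prove this on $\U_\zeta\cap\W_C$. The constant model of
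$\check D$ at $\zeta^{-1}$ is
$(\bD_{\zeta^{-1}}\otimes e^\vee,\Theta-k_\omega)$. By \eqref{eq:G2},
$G(-s,\Theta-k_\omega)^{-1}=G(s,k_1+k_2-\Theta)$. Theorems~\ref{th:FE}
and~\ref{th:interp}(1) therefore give the identity, with $R(s)$ replaced by
\[
\frac{G(s,\Theta)\,G(s,k_1+k_2-\Theta)}{G(s,k_1)\,G(s,k_2)} .
\]
If $k_1-k_2\notin\Z$, then $\Theta$ is semisimple with eigenvalues $k_1,k_2$, and
this factor is $1$.

Suppose that $k_2=k_1+k$ and $\Theta=k_1+\nu$. Since $\nu^2=0$, we have
$G(s,k_1+\nu)G(s,k_1-\nu)=G(s,k_1)^2$. By \eqref{eq:G1}, the factor is then
\[
\prod_{i=0}^{k-1}\frac{s-k_1-i+\nu}{s-k_1-i}=R(s).\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:clark} and Theorem~\ref{th:interp}, this proves
Theorem~\ref{th:B}.

\begin{remark}\label{rem:dR}
Let $V$ be de Rham and not trianguline, with weights $0$ and $k$. Then $\Theta=0$
and $R=1$. On $\mathbf N_{\rm rig}(D)$, the operator $\partial=\nabla/t$
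satisfies $\cL(\partial z,\kappa)=\cL(z,\kappa x)$. So at negative integral
weights $\cL$ is a multiple of $\exp^{-1}$, by the explicit reciprocity law
recalled in \cite{RJ1}. Theorem~\ref{th:FE2} then becomes the equation of
\cite{RJ1}, with the $\varepsilon$-factor written as a product of two Gauss sums,
which is its stable form \cite{De}.

The constant obtained in this way depends on $j$ through $p^{-2mj}$, apart from
signs and factorials. The constant of \cite{RJ1} depends on $j$ through
$p^{-cj}$, where $p^c$ is the conductor of $\pi\otimes\eta^{-1}$. So our identity
cannot hold when $c\ne2m$, and a lower bound on $m$ is necessary.
\end{remark}

\subsection{Necessity of the hypothesis on the weights}\label{ss:sharp}

\begin{proposition}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item Let $D$ have rank two with $k_1-k_2\notin\Z$, and suppose that $D$ is not
Fuchsian. Let $\zeta$ have large order, and let $\kappa_i\in\U_\zeta$ have weight
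$k_i$. Then, for some $i$ and some $\mu\in H^1_\Iw(D)$, the sequence
$j!\exp^*_{\kappa_ix^j}(\mu)$ is unbounded. In particular, no analytic function
interpolates it.
\item If $p$ is odd and $\alpha$ is of type zero, there is an absolutely
irreducible $V$ with Sen weights $\alpha$ and $0$ whose module $D$ is not
Fuchsian.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that all these sequences are bounded. By
Proposition~\ref{prop:KPX}(1) and equivariance, they remain bounded when $\mu$ is
replaced by $Xy$, with $y\in\varphi^nD^r$. Binomial inversion of
\eqref{eq:mahler} shows that $l!\,\pi_{k_i}[y]_l$ is bounded for $i=1,2$. So the
matrix that expresses a basis of $D$ in a basis of $\bD_\zeta$ converges near
$\zeta$. Its inverse converges on a punctured disc, and $D$ is Fuchsian.

(2) Choose integers $l_i\to+\infty$, in one class modulo $p-1$, with
$|\alpha+l_i|^{1/l_i}\to0$. Let $\delta$ be the character with $\delta(p)=p$ and
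$\delta|_\Gamma=\lim x^{-l_i}$. Let $\gamma$ generate $\Gamma$, and put
\[
b=\sum_{i\ge0}p^iX^{p^i},\qquad
a=(1-\delta(\gamma)\gamma)^{-1}X\in\R^{\psi=0}.
\]
Then $(1-p\varphi)b=(1-\delta(\gamma)\gamma)a$. So the formulas
$\varphi e_0=e_0+ae_\delta$ and $\gamma e_0=e_0+be_\delta$ define an extension
$D$ of $\R$ by $\R(\delta)$.

At each $\zeta$ of order $p^m$, the kernel of $\Theta$ is spanned by a formal
section $e_0-f_\zeta e_\delta$. These sections are permuted by $\gamma$, so
$(\delta(\gamma)\gamma-1)f=b$. Sum the coefficients of $t^l$ over all such
$\zeta$:
\[
\bigl(\delta(\gamma)\chi(\gamma)^l-1\bigr)\sum_\zeta f_{\zeta,l}
=\frac1{l!}\sum_{i\ge0}p^{i(l+1)}\sum_\zeta\zeta^{p^i}.
\]
On the right, the terms with $i<m-1$ vanish and the term $i=m-1$ dominates. So
the right side has absolute value at least $p^{-(m-1)(l+2)}$. For $l=l_i$, the
first factor on the left has absolute value $|p(\alpha+l_i)|$. Hence some
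$f_\zeta$ diverges, and $D$ is not Fuchsian.

In particular $D$ is not split. Since $v_p(\delta(p))>0$ and $\alpha\notin\Z$, an
unramified twist of $D$ is \'etale and comes from an absolutely irreducible
representation \cite[Th.~0.5]{Co2}.
\end{proof}

\section{Kato's local $\varepsilon$-isomorphism}

\subsection{Dimension two}
Let $D$ be as in \S\ref{ss:colmez}. Nakamura's $\varepsilon$-isomorphism of
$V(\kappa^{-1})$ is the specialisation at $\kappa$ of
$\mu_1\wedge\mu_2\mapsto(\check\mu_1,\mu_2)_\Iw\,e$, up to $\kappa(-1)$ and a
sign fixed by the conventions \cite[\S3.2]{Na3}.

\begin{theorem}\label{th:eps}
On $\W_C$, the function $(\check\mu_1,\mu_2)_\Iw$ equals
\[
\Phi(\kappa)=\omega(-1)\,
\frac{\E(\mu_1,\kappa)\wedge\E(\mu_2,\kappa)}{G(s,k_1)\,G(s,k_2)\;e}.
\]
Let $\kappa_0\in\W$ be arbitrary, and let $Z$ be a coordinate on its component.
Then
\[
(\check\mu_1,\mu_2)_\Iw(\kappa_0)=\res\frac{\Phi\,dZ}{Z-Z(\kappa_0)},
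\]
where the residue is taken on any circle in $\W_C$ that surrounds $\kappa_0$.
\end{theorem}

\begin{proof}
The pairing is $\langle y\otimes e^\vee,y'\rangle=(y\wedge y')\,e^{-1}dt$, and
$\sigma_{-1}e^\vee=\omega(-1)e^\vee$. So the first formula follows from
Theorems~\ref{th:rec} and~\ref{th:FE}. The second is Cauchy's formula, since the
Iwasawa pairing is analytic on $\W$.
\end{proof}

\subsection{The determinant of the regulator in any rank}
Let $D$ have rank $d$. Let $e$ be a basis of $\det D$ that is an eigenvector of
$\varphi$ and $\Gamma$. Then $\nabla e=(\sum_ik_i)e$.

\begin{theorem}\label{th:det}
Assume that $D$ has no subobject or quotient of rank one. Then the linear form
\[
\Lambda(\mu_1\wedge\dots\wedge\mu_d)(\kappa)=
\frac{\E(\mu_1,\kappa)\wedge\dots\wedge\E(\mu_d,\kappa)}
{G(s,k_1)\cdots G(s,k_d)\;e},
\]
defined on $\W_C$, extends to an isomorphism
$\det H^1_\Iw(D)\cong\mathcal O(\W)$.
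\end{theorem}

\begin{proof}
For $\beta\in\mathbf G_m$, the module $D^{\psi=\beta}$ is the Iwasawa cohomology
of an unramified twist of $D$. By hypothesis, no twist of $D$ has nonzero $H^0$
or $H^2$. By \cite[\S4.4]{KPX}, the operator $\psi-\beta$ is then surjective on
$D$. Moreover, the modules $D^{\psi=\beta}$ are the sections over
$\W\times\{\beta\}$ of a vector bundle $\mathcal H$ of rank $d$ on
$\W\times\mathbf G_m$.

Unramified twists change neither $\E$ nor $C$. By Corollary~\ref{cor:iso},
$\Lambda$ is therefore a nowhere vanishing section of $(\det\mathcal H)^{-1}$ on
$\W_C\times\mathbf G_m$. Let $f_\beta$ be its value on a generator of
$\det D^{\psi=\beta}$.

\emph{Step 1: a difference equation.} Multiplication by $t$ maps $D^{\psi=\beta}$
to $D^{\psi=\beta/p}$. By \eqref{eq:G1},
\[
I(ty)=s\,\bigl((1-1/s)^\nabla G(s-1,\nabla)y\bigr)(\xi).
\]
So $\E(tz,\kappa)$ is $s$ times the parallel transport to $\xi$ of
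$\E(z,\kappa x^{-1})$. In the basis $e$, this transport has determinant
$\prod_i(1-1/s)^{k_i}$. Using \eqref{eq:G1} again, we get
\[
\Lambda(t\mu_1\wedge\dots\wedge t\mu_d)(\kappa)
=P(s)\,\Lambda(\mu_1\wedge\dots\wedge\mu_d)(\kappa x^{-1}).
\]
The cokernel of $t$ is $(D/t)^{\psi=\beta/p}$. This is the inverse limit, along
traces, of the modules $\mathrm{Ind}_{\Gamma_m}^\Gamma D_\zeta$, where $\zeta$
has order $p^m$ and $\Gamma_m$ acts through the Sen operator. Its characteristic
divisor is therefore the divisor of $P(s)$. It follows that
\[
f_{\beta/p}(\kappa)=(\text{a unit of }\mathcal O(\W))\cdot f_\beta(\kappa x^{-1}).
\]

\emph{Step 2: vanishing of residues.} Fix a circle $S\subset\W_C$, and let $\W'$
be the union of the closed discs that it bounds. For $a\in\Gamma$, put
\[
m_a(\beta)=\res_S\bigl(\kappa(a)\,df_\beta/f_\beta\bigr).
\]
This does not depend on the chosen generator. It is analytic in $\beta$. Indeed,
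for an affinoid $B\subset\mathbf G_m$, choose a connection along $\W$ on the
projective module $\det\mathcal H$ over $\W'\times B$. On each fibre,
$d\Lambda/\Lambda$ and $df_\beta/f_\beta$ differ by a form regular on $\W'$.

By Step 1, $m_a(\beta/p)=a\,m_a(\beta)$. Comparing Laurent coefficients gives
$m_a=0$ for $a\ne1$. By continuity, $m_1=0$ too.

The functions $\kappa(a)$ span a dense subspace of $\mathcal O(\W')$, so
$df_1/f_1$ extends to $\W'$. On each component of $S$, factor $f_1=f^+f^-$, with
$f^+$ a unit on the disc and $f^-=Z^N(1+O(Z^{-1}))$ a unit outside it. The form
$df^-/f^-$ involves only negative powers of $Z$ and extends to the disc, so it
vanishes. Thus $f_1$ extends to a unit on $\W'$. The extension agrees with $f_1$
on $\W_C\cap\W'$, by connectedness. Letting $S$ approach the boundary proves the
theorem.
\end{proof}

\end{document}
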